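\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\lcs}{\operatorname{LCS}}
\newcommand{\dt}{\tilde d}
\newcommand{\cand}{\mathcal{C}}
\newcommand{\perms}{\mathcal{S}_n}
\newcommand{\Clean}{\mathtt{Clean}}
\newcommand{\Rec}{\mathtt{SampleReconstruct}}

\title{Massively Parallel Ulam Rank Aggregation via Sample Sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

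\begin{document}
\maketitle

\begin{abstract}
Given $m$ rankings of $n$ items, the Ulam median problem asks for a ranking
whose average Ulam distance to them is smallest. Carmel, Das, and Nguyen (2026)
showed that a $(2-\alpha)$-approximation, for a constant $\alpha>0$, can be
found in a constant number of rounds of Massively Parallel Computation (MPC),
with local memory $\Ot(n^{1-\varepsilon})$ and total space
$\Ot(n^{1+6\varepsilon})$, for every $\varepsilon<1/8$.

We give a short, self-contained proof of their theorem. In place of their window
decomposition and block composition, we run one pass of sample sort on the
majority tournament of five rankings, deleting directed triangles greedily among
the pivots and inside each bucket. A leave-one-out argument bounds the number of
misplaced items. The proof also gives better parameters: local memory
$\Ot(\sqrt n)$, total space $\Ot(n)$, and $\alpha=1/81$ instead of
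$7\cdot10^{-6}$.
\end{abstract}

\section{Introduction}

Rank aggregation turns many conflicting orderings of the same items, coming for
instance from voters or search engines, into one consensus ordering. Under the
Ulam metric, two orderings are close when a few items can be moved to turn one
into the other. Finding a median in this metric is NP-hard~\cite{FGHK25}, and so
is approximating it within any factor below $35/34$~\cite{ACC26}.

As in every metric space, the best input is a $2$-approximation. Chakraborty,
Das, and Krauthgamer were the first to do better~\cite{CDK21}. They later
obtained the factor $1.999$ by deleting triangles from the majority tournament
of five inputs~\cite{CDK23}. Jaiswal, Kumar, and Yadav~\cite{JKY25} viewed this
step as sorting with corrupted elements, and carried it out in near-linear time
by a variant of quicksort. The best sequential factor, $1.968$, is due to
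Carmel, Das, and Nguyen~\cite{CDN26}.

The main result of~\cite{CDN26} is that the factor $2$ can be beaten in $O(1)$
parallel rounds even when no machine can hold a single ranking. The difficulty
is that the deleted triangles must be disjoint, while each machine sees only a
small part of the tournament. Their solution enumerates $\Ot(n^{7\varepsilon})$
five-tuples of windows, reconstructs a block from each tuple, composes the
blocks by dynamic programming, and repairs the result into a permutation. We
show that sample sort is enough.

\subsection{Problem formulation and preliminaries}

We view a permutation in $\perms$ as a sequence of the elements of $[n]$, and
write $x|_U$ for the subsequence of $x$ formed by the elements of $U$. The
\emph{Ulam distance} is $d(x,y)=n-\lcs(x,y)$, where $\lcs$ is the length of a
longest common subsequence. For an input $P\subseteq\perms$ of size $m$, let
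$\cost(x)=\frac1m\sum_{p\in P}d(x,p)$. Fix a minimizer $x^*$ and put
$\opt=\cost(x^*)$.

\paragraph{MPC model.}
Machines alternate between local computation and rounds of communication. In one
round a machine sends and receives no more words than fit in its local memory.
The input has $mn$ words, so the space bounds, here as in~\cite{CDN26}, count
only the working machines: the input is read-only, and a permutation can be
copied from it given its index. We copy $O(\log n)$ permutations. Apart from
standard tail bounds, the only outside result we use is that $O(n)$ records can
be sorted, with high probability, in $O(1)$ rounds with local memory
$\Ot(\sqrt n)$ and total space $\Ot(n)$~\cite{GSZ11}.

\paragraph{Sampling.}
\emph{With high probability} (w.h.p.) means with probability at least
$1-n^{-\gamma}$, for any constant $\gamma$ chosen in advance. We take $n$ to be
large and set
\[
  \rho=1/\sqrt n,\qquad L=\lceil c\sqrt n\ln n\rceil
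\]
for a large constant $c$. A \emph{sample} $S\subseteq[n]$ contains each element
independently with probability $\rho$.

\begin{fact}\label{fact:hit}
Fix a sequence of distinct elements of $[n]$. W.h.p., every $L$ consecutive
terms include at least one and at most $2\rho L=O(\log n)$ elements of $S$.
In particular, $|S|=\Ot(\sqrt n)$ w.h.p.
\end{fact}

Indeed, by the Chernoff bound, each of the at most $n$ runs of $L$ terms fails
with probability at most $e^{-\rho L}+e^{-\rho L/3}\le 2n^{-c/3}$.

\subsection{Our contribution}

\begin{theorem}\label{thm:main}
For every constant $\delta>0$ there is a polynomial-time MPC algorithm that,
given $P\subseteq\perms$, outputs w.h.p.\ a permutation of cost at most
$(2-\frac1{81}+O(\delta))\,\opt$. It runs in $O(1)$ rounds, with local memory
$\Ot(\sqrt n)$ and total space $\Ot(n)$.
\end{theorem}

For every $\varepsilon\in(0,1/8)$, and in fact up to $\varepsilon=1/2$, these
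resources are within local memory $\Ot(n^{1-\varepsilon})$ and total space
$\Ot(n^{1+6\varepsilon})$. So Theorem~\ref{thm:main} contains
\cite[Theorem~1.1]{CDN26}. We do not treat the other metrics or the weighted
variants studied there. From now on we assume, without loss of generality, that
$\delta\le1/2$.

\subsection{Technical overview}

\paragraph{Framework.}
Either a random input is a good median, or the majority tournament of five
random inputs agrees with $x^*$ outside a small set $B$ of bad elements. This
dichotomy, the tournament, and triangle deletion come from~\cite{CDK23}, and
versions with random inputs appear in~\cite{JKY25,CDN26}. We derive the
dichotomy from one second moment, which plays the role of the total slack
in~\cite{CDN26}.

\paragraph{Reconstruction.}
We sample about $\sqrt n$ elements, delete triangles among them, and use the
survivors as pivots in sample sort~\cite{FM70}. The worry is that one bad pivot
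may send many elements to wrong buckets. The new observation is that greedy
triangle deletion does not notice the absence of a survivor. Hence, to see that
an element is placed correctly, we may pretend that it was sampled too. Within
the sample, only five elements are disturbed per bad element, so the same ratio
holds in expectation for all of $[n]$. This last step is the exchange argument
behind the sampling lemma of G\"artner and Welzl~\cite{GW01}.

\paragraph{Selection.}
Like~\cite{CDN26}, we compare candidates on $O(\log n)$ random inputs, an idea
of Indyk~\cite{Ind99}. Our distances are only estimates, so we clip their
differences to keep one distant input from swamping a comparison. Constant-round
$(1+\delta)$-approximations of Ulam distance are known~\cite{BGS21}, and to our
knowledge the idea of pinning an alignment at sampled elements is from that
work. We include a short version with its proof.

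\paragraph{Organization.}
Section~\ref{sec:framework} gives the framework.
Section~\ref{sec:algorithm} describes the reconstruction and
Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:mpc} implements
everything in MPC and proves Theorem~\ref{thm:main}.

\section{Framework Analysis}\label{sec:framework}

For each $p\in P$, fix a longest common subsequence of $p$ and $x^*$, and let
$I_p$ be the set of elements outside it. Let $\mu_v$ be the fraction of inputs
$p$ with $v\in I_p$. Then $\opt=\sum_v\mu_v$, and we define
\[
  \sigma=\sum_{v\in[n]}\mu_v^2 .
\]
Draw $\pi_1,\dots,\pi_5$ independently and uniformly from $P$. In their
\emph{majority tournament} $T$, the element $u$ \emph{beats} $v$ if $u$ precedes
$v$ in at least three of the five. Call $v$ \emph{bad} if $v\in I_{\pi_i}$ for
at least two indices $i$, and \emph{good} otherwise. Let $B$ be the set of bad
elements. Given two good elements, at least three of the sets $I_{\pi_i}$ avoid
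both. Therefore
\begin{equation}\label{eq:agree}
  \text{for good $u$ and $v$:}\qquad
  u\text{ beats }v\iff u\text{ precedes }v\text{ in }x^*.
\end{equation}

\begin{lemma}\label{lem:moment}
$\E[\cost(\pi_1)]\le2\,\opt-\sigma$ and $\E|B|\le10\sigma$.
\end{lemma}

\begin{proof}
The elements outside $I_{\pi_1}\cup I_{\pi_2}$ form a common subsequence of
$\pi_1$ and $\pi_2$. Hence
\[
  \E[\cost(\pi_1)]=\E[d(\pi_1,\pi_2)]\le\E|I_{\pi_1}\cup I_{\pi_2}|
  =\sum_v(2\mu_v-\mu_v^2).
\]
A union bound over the ten pairs of indices gives $\Pr[v\in B]\le10\mu_v^2$.
\end{proof}

Algorithm~\ref{alg:main} collects candidates of both kinds and selects one. It
calls the procedure $\Rec$ of Section~\ref{sec:algorithm}, and it uses symmetric
distance estimates $\dt$, supplied by Lemma~\ref{lem:distance}, that satisfy
\begin{equation}\label{eq:estimate}
  d(x,y)\le\dt(x,y)\le(1+\delta)\,d(x,y).
\end{equation}
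We write $\clip_D(t)=\min\{\max\{t,-D\},D\}$.

\begin{algorithm}[htbp]
\caption{Approximate Ulam median}\label{alg:main}
In each of $\Theta(\delta^{-1}\log n)$ independent trials, draw
$\pi_1,\dots,\pi_5$ from $P$, and add $\pi_1$ and $\Rec(\pi_1,\dots,\pi_5)$ to
the candidate set $\cand$\;
Draw $q_1,\dots,q_r$ independently and uniformly from $P$, where
$r=\Theta(\delta^{-2}\log n)$\;
Compute $\dt$ once for each unordered pair from $\cand\cup\{q_1,\dots,q_r\}$\;
For $x,y\in\cand$, let
$\score(y,x)=\frac1r\sum_{i=1}^r
  \clip_{\dt(x,y)}\bigl(\dt(y,q_i)-\dt(x,q_i)\bigr)$\;
\Return a candidate $y$ minimizing $\max_{x\in\cand}\score(y,x)$\;
\end{algorithm}

\begin{lemma}\label{lem:select}
W.h.p., if all estimates satisfy~\eqref{eq:estimate}, the returned candidate
costs at most $(1+12\delta)\min_{x\in\cand}\cost(x)$.
\end{lemma}

\begin{proof}
Fix $\cand$ and $x,y\in\cand$. By~\eqref{eq:estimate} and the triangle
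inequality, the $i$-th term of $\score(y,x)$ is at most $h(q_i)$, where
\[
  h(q)=\min\bigl\{(1+\delta)d(y,q)-d(x,q),\ (1+\delta)d(x,y)\bigr\}.
\]
The values of $h$ lie in $[-d(x,y),2d(x,y)]$, and its mean over $P$ is at most
$(1+\delta)\cost(y)-\cost(x)$. By Hoeffding's inequality, w.h.p.\ the average of
the $h(q_i)$ exceeds this mean by at most
$\delta\,d(x,y)\le\delta(\cost(x)+\cost(y))$. So w.h.p., for all $x,y\in\cand$,
\begin{equation}\label{eq:score}
  \score(y,x)\le(1+2\delta)\cost(y)-(1-\delta)\cost(x).
\end{equation}
Let $z$ be a cheapest candidate and $y$ the returned one. By~\eqref{eq:score},
$\max_x\score(z,x)\le3\delta\cost(z)$, so the same holds for $\score(y,z)$.
Scores are antisymmetric, and using~\eqref{eq:score} again,
\[
  3\delta\cost(z)\ge-\score(z,y)\ge(1-\delta)\cost(y)-(1+2\delta)\cost(z).
\]
Thus $\cost(y)\le\frac{1+5\delta}{1-\delta}\cost(z)\le(1+12\delta)\cost(z)$.
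\end{proof}

\section{Reconstruction by Sample Sort}\label{sec:algorithm}

The procedure $\Rec$ has the following guarantee, proved in
Section~\ref{sec:analysis}.

\begin{lemma}\label{lem:reconstruct}
Fix $\pi_1,\dots,\pi_5$, and let $y=\Rec(\pi_1,\dots,\pi_5)$. There is a random
variable $Y\ge0$ with $\E[Y]\le8|B|$ such that $d(y,x^*)\le Y$ w.h.p.
\end{lemma}

\begin{corollary}\label{cor:candidate}
W.h.p., some candidate in $\cand$ costs at most
$(1+\delta)(2-\frac1{81})\,\opt$.
\end{corollary}

\begin{proof}
Consider one trial. If $\sigma\ge\opt/81$, let $X=\cost(\pi_1)$. Otherwise let
$X=\opt+Y$, which has mean at most $\opt+80\sigma$, and which w.h.p.\ bounds the
cost of the reconstruction by the triangle inequality. In both cases
Lemma~\ref{lem:moment} gives $\E[X]\le(2-\frac1{81})\opt$. By Markov's
inequality, $X\le(1+\delta)(2-\frac1{81})\opt$ with probability at least
$\delta/(1+\delta)$. So w.h.p.\ this happens in some trial.
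\end{proof}

\paragraph{Cleaning a set.}
Given $U\subseteq[n]$, go through its three-element subsets in lexicographic
order. Delete a triple whenever it is a directed triangle of $T$ and all three
of its elements are still present. The \emph{survivors} span no directed
triangle, so $T$ orders them linearly. Let $\Clean(U)$ be this ordered list.
Algorithm~\ref{alg:rec} cleans a sample to get the pivots, and then cleans the
buckets.

\begin{algorithm}[htbp]
\caption{$\Rec(\pi_1,\dots,\pi_5)$}\label{alg:rec}
Draw a sample $S$, and let the \emph{pivots} be $(a_1,\dots,a_k)=\Clean(S)$\;
Put each $v\in[n]$ in the \emph{bucket} $V_j$, where $j\in\{0,\dots,k\}$ is the
number of pivots that beat $v$\;
Concatenate the lists $\Clean(V_j)$ in increasing order of $j$, skipping the
buckets with $|V_j|>6L$\;
Append all missing elements in increasing order, and \Return the result\;
\end{algorithm}

\section{Analysis of the Reconstruction}\label{sec:analysis}

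We use two properties of cleaning.
\begin{itemize}
\item[(C1)] The deleted triangles are disjoint, each contains a bad element, and
the good survivors are listed in the order of $x^*$. This follows
from~\eqref{eq:agree}.
\item[(C2)] If $v$ survives in $U$, then $\Clean(U\setminus\{v\})$ is
$\Clean(U)$ with $v$ removed. Indeed, no triple containing $v$ is deleted, so
the two runs delete the same triples.
\end{itemize}
The \emph{predecessor} of an element in a list is the element just before it.
Call $v\in U$ \emph{settled in $U$} if $v$ is a good survivor and has the same
predecessor in $\Clean(U)$ as in $x^*|_{U\setminus B}$ (or is first in both).

\begin{lemma}\label{lem:settled}
At most $5|U\cap B|$ elements of $U$ are not settled in $U$.
\end{lemma}

\begin{proof}
Suppose that $t$ triangles are deleted and $s$ bad elements survive, so that
$t+s\le|U\cap B|$. Since good survivors appear in the order of $x^*$, a good
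survivor is settled unless its predecessor in $\Clean(U)$ is bad or its
predecessor in $x^*|_{U\setminus B}$ is deleted. The first case applies to at
most $s$ elements and the second to at most $2t$. Adding the $3t$ deleted
elements and the $s$ bad survivors gives at most $5t+2s$.
\end{proof}

Call $v\in[n]$ \emph{safe} if it is settled in $S\cup\{v\}$. Let $Z$ be the
number of unsafe elements.

\begin{lemma}\label{lem:safe}
$\E[Z]\le5|B|$.
\end{lemma}

\begin{proof}
The set $S\cup\{v\}$ is independent of the event $v\in S$. Hence
\[
  \rho\cdot\Pr[v\text{ is unsafe}]
  =\Pr[v\in S\text{ and }v\text{ is not settled in }S].
\]
Summing over $v$ and applying Lemma~\ref{lem:settled} gives
$\rho\,\E[Z]\le5\,\E|S\cap B|=5\rho|B|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reconstruct}]
Let $v\in V_j$ be safe. By (C2), $\Clean(S\cup\{v\})$ is the list of pivots,
with $v$ inserted if it is not already there. Exactly $j$ pivots beat $v$, so
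its predecessor in this list is $a_j$, or none if $j=0$. Since $v$ is settled in
$S\cup\{v\}$,
\[
  \text{$a_j$ is the last good element of $S$ that strictly precedes $v$ in
  $x^*$,}
\]
and $j=0$ exactly when there is no such element. This has two consequences.

First, good pivots are indexed in the order of $x^*$, so the bucket indices of
the safe elements are nondecreasing along $x^*$. Together with (C1), this shows
that the safe elements listed in line~3 of Algorithm~\ref{alg:rec} form a common
subsequence of $y$ and $x^*$.

Second, the safe elements of one bucket lie in a run of $x^*|_{[n]\setminus B}$
in which only the last term can belong to $S$. By Fact~\ref{fact:hit}, w.h.p.\
every bucket has at most $L$ safe elements. Assume that this is so.

We now count the elements outside the common subsequence. There are $Z$ unsafe
elements. The triangles deleted inside buckets are disjoint and each contains a
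bad element, so they contain at most $2|B|$ safe elements. A skipped bucket has
at most $L$ safe elements and more than $5L$ unsafe ones, so the skipped buckets
contain at most $Z/5$ safe elements in total. Therefore
\[
  d(y,x^*)\le Y:=\tfrac65Z+2|B|,
\]
and $\E[Y]\le8|B|$ by Lemma~\ref{lem:safe}.
\end{proof}

\section{MPC Implementation}\label{sec:mpc}

Each subroutine runs on $\Ot(\sqrt n)$ machines with memory $\Ot(\sqrt n)$ each.
A message of $\Ot(\sqrt n)$ words can be broadcast in two rounds: the sender
splits it evenly among $\lceil\sqrt n\rceil$ machines, and each of them forwards
its piece to everyone. By sorting, we label each element with its positions in
the permutations at hand. If a w.h.p.\ size bound fails, the algorithm aborts.

\subsection{Reconstruction in MPC}

\begin{lemma}\label{lem:mpcrec}
$\Rec$ can be run w.h.p.\ in $O(1)$ rounds and polynomial time, with local
memory $\Ot(\sqrt n)$ and total space $\Ot(n)$.
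\end{lemma}

\begin{proof}
The labels of two elements determine the arc between them, so one machine can
compute $\Clean(U)$ in $O(|U|)$ space. One machine collects $S$, cleans it, and
broadcasts the pivots. Every machine then finds the buckets of its own elements.
Assign a machine to each of the $k+1=\Ot(\sqrt n)$ buckets. It learns the size
of its bucket by receiving one count from each machine, and if the size is at
most $6L$, it collects the bucket and cleans it. A final sort produces $y$: a
listed element has as key its bucket index and its rank in the cleaned bucket,
and a missing element $v$ has key $(k+1,v)$.
\end{proof}

\subsection{Estimating Ulam distance in MPC}

\begin{lemma}\label{lem:distance}
Given $x,y\in\perms$, an estimate satisfying~\eqref{eq:estimate} can be computed
w.h.p.\ within the bounds of Lemma~\ref{lem:mpcrec}.
\end{lemma}

\begin{proof}
Put a new element $0$ at the front of both permutations and $n+1$ at the end.
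These two elements and the elements of a fresh sample are the \emph{anchors}.
Draw an edge from anchor $u$ to anchor $v$ if $u$ precedes $v$ in both $x$ and
$y$. Let $M=L+\lceil L/\delta\rceil$. The edge is \emph{short} if at most $M$
elements lie strictly between $u$ and $v$ in $x$, and \emph{long} otherwise. A
long edge has weight $1$. A short edge has weight $1$ plus the $\lcs$ of the
parts of $x$ and $y$ strictly between $u$ and $v$. Let $W$ be the largest weight
of a path from $0$ to $n+1$, and output $\dt(x,y)=n+1-W$.

\emph{Accuracy.} A path of weight $W$ gives a common subsequence of length $W-1$
of the original permutations, so $\dt(x,y)\ge d(x,y)$. For the other direction,
fix a longest common subsequence $\Lambda$, and take the path through the
anchors in $\Lambda$. By Fact~\ref{fact:hit}, w.h.p.\ each of its edges passes
over fewer than $L$ elements of $\Lambda$. A short edge has these elements
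counted in its weight. A long edge loses them, but it also passes over more than
$L/\delta$ elements of $x$ outside $\Lambda$. There are only $d(x,y)$ such
elements, and different edges pass over disjoint parts of $x$, so the total loss
is at most $\delta\,d(x,y)$. Hence $W\ge|\Lambda|+1-\delta\,d(x,y)$, which is the
upper bound in~\eqref{eq:estimate}.

\emph{Implementation.} Cover $x$ by segments of length $2M+2$ that start at the
multiples of $M$, and give each segment to a machine. Every short edge lies
within a segment. Its weight is found there by a longest increasing subsequence
computation on the positions in $y$, restricted to those between the positions
of $u$ and $v$. By Fact~\ref{fact:hit} applied to $x$, w.h.p.\ there are
$\Ot(\sqrt n)$ anchors, and each starts $O(\log n)$ short edges. So all anchors
and short edges fit on one machine. That machine computes $W$ by a longest path
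computation in this acyclic graph, reading the long edges off the labels without
storing them.
\end{proof}

\subsection{Implementing Algorithm~\ref{alg:main} in MPC}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Copy the $O(\log n)$ drawn inputs to the working machines. Run the $O(\log n)$
reconstructions in parallel by Lemma~\ref{lem:mpcrec}, and then the
$O(\log^2n)$ distance estimates in parallel by Lemma~\ref{lem:distance}. One
machine collects the estimates, computes the scores, and announces the winner.
This takes $O(1)$ rounds and polynomial time, with local memory $\Ot(\sqrt n)$
and total space $\Ot(n)$. By a union bound, w.h.p.\ all the calls succeed and the
conclusions of Corollary~\ref{cor:candidate} and Lemma~\ref{lem:select} hold.
The output then costs at most
\[
  (1+12\delta)(1+\delta)\bigl(2-\tfrac1{81}\bigr)\opt
  =\bigl(2-\tfrac1{81}+O(\delta)\bigr)\opt.\qedhere
\]
\end{proof}

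\end{document}
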